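\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\ai}{\mathfrak{a}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Leafwise Intersections Beyond Restricted Contact Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

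\begin{abstract}
We extend the leafwise intersection theorem for coisotropic submanifolds of restricted contact type, with the same energy threshold, to several classes of stable submanifolds of arbitrary geometrically bounded symplectic manifolds. We also show that the theorem is false for general submanifolds of contact type, and that a stable hypersurface can lose all its leafwise intersections under maps of arbitrarily small Hofer norm.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $M$ be a closed, connected, coisotropic submanifold of a connected symplectic manifold $(W^{2n},\omega)$, and let $\varphi_H$ be the time-one map of a compactly supported Hamiltonian $H$. A point $x\in M$ is a \emph{leafwise intersection} of $\varphi_H$ if $x$ and $\varphi_H(x)$ lie on the same leaf of the characteristic foliation $\FF$. We ask when such points exist for all $H$ of small Hofer norm $\|H\|$.

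G\"urel, \cite{Gu}, proved that they exist if $W$ is exact, geometrically bounded and wide, $c_1|_{\pi_2(W)}=0$, the submanifold $M$ has restricted contact type, and $\|H\|<\ai(M)$. Here
$$
\ai(M)=\inf\Big\{\int u^*\omega>0 \;\Big|\; u\colon D^2\to W,\ u(\p D^2)\text{ lies in a leaf of }\FF\Big\},
$$
and $\inf\emptyset=\infty$. Our first result keeps only geometric boundedness among the conditions on $W$, and it weakens the condition on $M$.

\begin{Theorem}\label{thm:main}
Let $W$ be geometrically bounded (e.g., closed), and let $M$ be stable, with $\omega(\pi_2(M))\subset\R$ discrete. There exists $\hbar>0$, with $\hbar\geq\ai(M)$, such that $\varphi_H$ has a leafwise intersection whenever $\|H\|<\hbar$ and one of the following holds:
\begin{enumerate}
\item[(i)] $M$ is area-proper;
\item[(ii)] $M$ is a hypersurface whose Reeb flow satisfies $\phi^{T_j}\to\id$ uniformly for some sequence $T_j\to\infty$;
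\item[(iii)] $H$ belongs to a certain $C^\infty$-open and dense subset of $\{\|H\|<\hbar\}$.
\end{enumerate}
\end{Theorem}

Roughly speaking, $M$ is area-proper if a bound on the symplectic area enclosed by a leafwise geodesic gives a bound on its length. See Section \ref{sec:stable} for the definitions.

\begin{Remark}
The discreteness assumption is automatic if $M$ has contact type or if $\ai(M)>0$. Submanifolds of restricted contact type are area-proper by Lemma \ref{lem:proper}, so (i) contains the theorem of \cite{Gu}. By the same lemma, (i) applies when $\pi_1(M)\to\pi_1(W)$ is injective and either the stabilizing forms are closed, or $M$ has contact type and $\omega|_{\pi_2(W)}=0$. Case (ii) puts no condition on the embedding. It covers all Reeb flows that preserve a metric, periodic ones in particular.
\end{Remark}

One would like to drop (i)--(iii) altogether. Ginzburg and G\"urel, \cite{GG}, asked whether Hofer-small maps have leafwise intersections on stable hypersurfaces in $\R^{2n}$. They conjectured that the right condition on a coisotropic submanifold is for $\FF$ to be totally geodesic, which follows from stability by \cite{Us}. For general ambient manifolds this is false.

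\begin{Theorem}\label{thm:torus}
For every $n\geq4$ there are a linear symplectic form on $\T^{2n}$ and a closed stable hypersurface $M\subset\T^{2n}$ with $\ai(M)=\infty$ such that, for every $\eps>0$, some $\varphi_H$ with $\|H\|<\eps$ has no leafwise intersections on $M$.
\end{Theorem}

Even under all the assumptions on $W$ made in \cite{Gu}, the word ``restricted'' cannot be deleted, and it does not help to replace $\ai(M)$ by a fixed fraction of it.

\begin{Theorem}\label{thm:contact}
Let $n\geq3$.
\begin{enumerate}
\item[(a)] There is an exact manifold $W^{2n}$, convex at infinity and with $c_1=0$, having the following property. For every $\eps>0$ there are a closed hypersurface $M\subset W$ of contact type with $\ai(M)>1-\eps$ and a Hamiltonian $H$ with $\|H\|<\eps$ such that $\varphi_H$ has no leafwise intersections on $M$.
\item[(b)] The same holds in $W=\R^{2n}$ with a stable hypersurface $M$, diffeomorphic and $C^0$-close to the round sphere of capacity one.
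\end{enumerate}
\end{Theorem}

Taking products with the zero section of $T^*\T^{k-1}$ gives examples of each kind in every codimension $k$.

The study of leafwise intersections goes back to Moser, \cite{Mo}, and Banyaga, \cite{Ba}, who treated $C^1$-small maps. Ziltener, \cite{Zi2}, later treated $C^0$-small flows. Hofer-small maps were considered for hypersurfaces of restricted contact type by Ekeland and Hofer, \cite{EH,Ho}, Ginzburg, \cite{Gi}, and Albers and Frauenfelder, \cite{AF}. For multiplicity results in the restricted case see \cite{AF,AM,Ka2}. Beyond that case, Dragnev, \cite{Dr}, studied submanifolds of contact type in $\R^{2n}$. Kang, \cite{Ka1,Ka2}, allowed contact type in aspherical manifolds, provided that $X_H$ is supported in a model neighborhood of $M$. The case where $\FF$ is a fibration is treated in \cite{Zi1,GZ}. In the negative direction, hypersurfaces without leafwise intersections were constructed in \cite[Example 7.2]{Gi} and in \cite{GG}, which is the work closest to Theorems \ref{thm:torus} and \ref{thm:contact}. The hypersurfaces of \cite{GG} are not stable.

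The proof of Theorem \ref{thm:main} combines the stretching argument of \cite{AF} with Bolle's energy estimate, \cite{Bo}, as used in \cite{Gi,Gu,CFP}, and with a confinement argument from \cite{Us}. The new ingredient is a nonlinear term in the Lagrange multiplier, which bounds the multiplier a priori and lets us prescribe the lengths of chords.

Our examples, like those of \cite{Gi,GG}, use a plug. A full plug is not stable, because of its mirror symmetry, so we insert only half of one. A half-plug twists the passing characteristics, and for an ordinary $\varphi_H$ this creates leafwise intersections. The main work is to find Hofer-small maps that do not feel the twist.

\begin{Remark}
In Theorem \ref{thm:contact} the hypersurface depends on $\eps$. We do not know whether a single hypersurface of contact type, or a single stable hypersurface in $\R^{2n}$, can serve for all $\eps$. Thus the question of \cite{GG} for $\R^{2n}$ is answered here only for thresholds proportional to $\ai(M)$.
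\end{Remark}

\section{Preliminaries}

\subsection{Stable coisotropic submanifolds}\label{sec:stable}
Let $k\geq1$ be the codimension of $M$, and set $\omega_M=\omega|_M$. Following \cite{Bo}, we call $M$ \emph{stable} if it carries one-forms $\alpha_1,\dots,\alpha_k$ that restrict to a coframe of $T\FF$ and satisfy $T\FF\subset\ker d\alpha_j$. It has \emph{contact type} if we can take $d\alpha_j=\omega_M$, and \emph{restricted} contact type if moreover each $\alpha_j$ extends to a primitive of $\omega$.

The dual frame $X_1,\dots,X_k$ of $T\FF$ generates a locally free action $\phi^\tau$ of $\R^k$ whose orbits are the leaves. For $k=1$ this is the Reeb flow. The path $s\mapsto\phi^{s\tau}(x)$, $0\leq s\leq1$, is a \emph{leafwise geodesic} of length $|\tau|$.

By \cite{Bo}, for some $R>0$ a closed neighborhood of $M$ is symplectomorphic to $M\times\{p\in\R^k\mid |p|\leq R\}$ with
$$
\omega=\omega_M+d\nu,\qquad \nu=\sum p_j\alpha_j .
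$$
We set $U_r=\{|p|<r\}$ and denote by $\pi$ the projection to $M$. The Hamiltonian vector field of $p_j$ is $X_j$. Thus $\phi^\tau$ acts on $U_R$, preserves $p$ and commutes with $\pi$.

\begin{Definition}
Fix a complete metric on $W$. A leafwise geodesic in $M$ is \emph{$C$-bounded} if a path in $W$ of length at most $C$ closes it up to the boundary of a disc $u$ with $|\int u^*\omega|\leq C$. We call $M$ \emph{area-proper} if, for each $C$, the $C$-bounded leafwise geodesics have bounded length.
\end{Definition}

This is an analogue, for segments, of the tameness condition imposed on closed orbits in \cite{CFP}.

\begin{Lemma}\label{lem:proper}
Assume that there is a constant $\Lambda$ such that $|\int_{\p u}\alpha_j|\leq\Lambda|\int u^*\omega|$ for all $j$ and all discs $u$ with boundary on $M$. Then $M$ is area-proper.
\end{Lemma}

\begin{proof}
Consider a sequence of $C$-bounded geodesics with vectors $\tau_i$. By the Arzel\`a--Ascoli theorem, after passing to a subsequence all the closing paths are uniformly close to the first one. Hence the $i$th path is joined to the first by a strip of bounded area whose two short sides lie in $M$ and have bounded length. This strip and the two discs form a disc with boundary on $M$ and of bounded area. The periods of the forms $\alpha_j$ over its boundary are $\tau_i-\tau_1+O(1)$. So the subsequence $\tau_i$ is bounded.
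\end{proof}

\subsection{Conventions and notation}
We set $S^1=\R/\Z$, $i_{X_H}\omega=-dH$ and $\|H\|=\int_0^1(\max H_t-\min H_t)\,dt$. The Hofer norm of a map is the infimum of $\|H\|$ over its generating Hamiltonians. It is subadditive and invariant under conjugation.

On a geometrically bounded manifold we fix an almost complex structure $J$ as in the definition of that notion, compatible with $\omega$ on $U_R$, and write $|v|^2=\omega(v,Jv)$. We use three consequences of the monotonicity lemma; see \cite{Si}.
\begin{itemize}
\item The areas of nonconstant $J$-spheres are bounded away from zero.
\item So are the areas of $J$-curves that cross $U_R\setminus U_{R/2}$.
\item Compact connected $J$-curves of bounded area with boundary in a fixed compact set stay in a compact set.
\end{itemize}

\subsection{Changing a map near a fixed point}
The next lemma is used in both counterexamples, with $\CR$ either the diagonal or the leaf relation of a circle fibration.

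\begin{Lemma}\label{lem:local}
Let $\CR\subset W\times W$ be a closed submanifold of half dimension, and let $x$ be a fixed point of a symplectomorphism $\varphi$ with $(x,x)\in\CR$. Fix a Darboux chart centered at $x$. Let $A_s$, $0\leq s\leq1$, be a path of linear symplectic maps with graphs transverse to $\CR$ at $(x,x)$ and with $A_0=D\varphi(x)$. Then there is a Hamiltonian isotopy $\psi^t$ fixing $x$, with arbitrarily small support and Hofer norm, such that $\psi^1\varphi=A_1$ near $x$ and the graphs of $\psi^1\varphi$ and $\varphi$ meet $\CR$ in the same points.
\end{Lemma}

\begin{proof}
Subdividing the path, we may assume that $A_1A_0^{-1}$ is $\delta$-close to the identity, where $\delta$ is small compared with the transversality along the path. The germ $A_1\varphi^{-1}$ has a generating function with a critical zero at $x$ and Hessian $O(\delta)$. Cut this function off at radius $r$. For small $r$ its Hessian is still $O(\delta)$, and its multiples by $t\in[0,1]$ define an isotopy with Hamiltonian $O(r^2)$. Near $(x,x)$ the new graph is $O(\delta)$-close in $C^1$ to the graph of $A_0$, so it meets $\CR$ there only at $(x,x)$. Elsewhere the graph has not changed.
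\end{proof}

\section{Proof of Theorem \ref{thm:main}}

A \emph{chord} is a pair $(x,\tau)\in U_R\times\R^k$ with $\varphi_H(\phi^\tau x)=x$. Chords with $p(x)=0$ correspond to leafwise intersections. The theorem follows from the next statement.

\begin{Proposition}\label{prop:chords}
For $W$ and $M$ as in Theorem \ref{thm:main}, there is $\hbar>0$ with $\hbar\geq\ai(M)$ and the following property. If $\|H\|<\hbar$ and $\varphi_H$ has no leafwise intersections, then there is a constant $C$ such that, for every $\delta>0$ and every open set $G\subset(0,\infty)$ of infinite measure, some chord $(x,\tau)$ satisfies
$$
|p(x)|<\delta,\qquad |\tau|\in G,\qquad s\mapsto\phi^{s\tau}(\pi x)\text{ is $C$-bounded}.
$$
\end{Proposition}

\begin{proof}
\emph{Step 1: the threshold.} Let $\varrho$ be a function equal to one on $U_{R/2}$ and supported in $U_R$. Set $\beta_j=\varrho\alpha_j$ and $\omega'=\omega-d(\varrho\nu)$. On $U_{R/2}$ the forms $d\beta_j$ and $\omega'=\omega_M$ annihilate all the fields $X_i$. Choose $C_0>0$ so that
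$$
|\omega'(v,Jv)|\leq C_0|v|^2,\qquad \Big(\sum_j d\beta_j(v,Jv)^2\Big)^{1/2}\leq C_0|v|^2 .
$$
Choose $\ell>0$ so that $\phi^\tau$ has no fixed points for $0<|\tau|<\ell$. Let $\hbar_0>0$ be smaller than $\ell/C_0$, than the positive elements of $\omega(\pi_2(M))$, and than the areas of nonconstant $J$-spheres and of $J$-curves crossing $U_R\setminus U_{R/2}$. Set $\hbar=\max\{\hbar_0,\ai(M)\}$. Every nonconstant $J$-sphere has area at least $\hbar$.

\emph{Step 2: the functional.} We may assume that $H_t=0$ for $t\in[0,1/2]$ and that $\min H_t\leq0\leq\max H_t$. We may also decrease $\delta$ so that
$$
\delta<R/4,\qquad C_0\delta<1,\qquad (1+C_0\delta)\|H\|<\hbar .
$$
Put $B=(1+C_0)\|H\|+2$. Since $G$ has infinite measure, there are $T$ and a smooth function $c_0$, compactly supported in $G\cap(0,T)$, with $0\leq c_0\leq\delta/2$ and $\int c_0=B$. Since there are no leafwise intersections, compactness gives a positive $\delta'<\min\{\delta/2,1/(T+1)\}$ such that
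\begin{equation}\label{eq:nochord}
\text{no chord has } |p|\leq\delta' \text{ and } |\tau|\leq T+1 .
\end{equation}
Let $c\geq0$ be a smooth even function equal to $c_0+\delta'$ on $[0,T]$, at most $\delta'$ on $[T,T+1]$, and zero beyond $T+1$. Then $c<\delta$.

Let $\kappa>0$ be a function with $0\leq\kappa'\leq1$, constant near $0$ and on $[2\delta,\infty)$, and with $\kappa(r)=r$ on $[\delta'/2,\delta]$. Set $K=\kappa(|p|)$, extended to $W$ by a constant. Let $\chi\geq0$ be supported in $(0,1/2)$ with integral one. For a loop $z$ with a capping disc $\bar z$ and for $\eta\in\R$, define
$$
\CA_H(z,\eta)=-\int\bar z^*\omega+\eta\int_{S^1}\chi(t)K(z)\,dt-\int_0^\eta c+\int_{S^1}H_t(z)\,dt .
$$

At a critical point of $\CA_H$, the loop follows the flow of $\eta K$ and then that of $H$, and $K=c(\eta)$ at $x=z(0)$. Hence $(x,\tau)$ is a chord, where $\tau=\eta\kappa'(|p|)p/|p|$. There are two cases:
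\begin{equation}\label{eq:cases}
\begin{aligned}
&|\eta|\leq T,&& |p|=c(\eta),&&|\tau|=|\eta|;\\
&T<|\eta|<T+1,&& |p|\leq\delta',&&|\tau|\leq T+1 .
\end{aligned}
\end{equation}
Push the leafwise part of $z$ radially to $M$, and extend $\bar z$ over the strip swept out. The resulting disc has area $a=\int\bar z^*\omega-\langle p,\tau\rangle$. Therefore
\begin{equation}\label{eq:action}
\CA_H=-a+e-\int_0^\eta c+\int_{S^1}H_t(z)\,dt,\qquad e=\eta\big(\kappa(|p|)-|p|\kappa'(|p|)\big).
\end{equation}
Here $e=0$ in the first case of \eqref{eq:cases}, and $|e|\leq1$ in the second. Formulas \eqref{eq:cases} and \eqref{eq:action} also hold for the functional $\CA_0$, in which $H$ is replaced by zero.

\emph{Step 3: the moduli space.} Let $f_L\colon\R\to[0,1]$, $L\geq0$, be a smooth family of functions supported in $[-L-1,L+1]$ and monotone on each half-line. We require that $f_0=0$, and that $f_L=1$ on $[-L,L]$ for $L\geq1$. Consider maps $w=(u,\eta)$, with $u\colon\R\times S^1\to W$ and $\eta\colon\R\to\R$, solving
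\begin{equation}\label{eq:floer}
\p_su+J\big(\p_tu-\eta\chi X_K-f_L(s)X_H\big)=0,\qquad
\p_s\eta=c(\eta)-\int_{S^1}\chi K(u)\,dt .
\end{equation}
Fix a point $x_0$ of $S=\{|p|=\delta'\}$. Let $\CM$ be the space of pairs $(L,w)$ such that $w$ tends to $(x_0,0)$ at $-\infty$ and to a point of $S\times\{0\}$ at $+\infty$, and the sphere defined by $u$ is null-homotopic. Differentiating the action along $w$ gives
\begin{equation}\label{eq:energy}
E(w):=\int\big(\|\p_su\|^2_{L^2}+|\p_s\eta|^2\big)\,ds\leq\|H\|,
\end{equation}
and also $|\CA_H(w(s))|\leq\|H\|$ wherever $f_L(s)=1$.

Near $S\times\{0\}$, the functional $\CA_0$ is the usual Rabinowitz functional of $K-\delta'$. We use the following standard facts from the proof of \cite[Theorem A]{AF}; see also \cite[Section 4]{Ka1}. The set $S\times\{0\}$ is a Morse--Bott critical manifold of $\CA_0$. The space $\CM$ is the zero set of a Fredholm section of index one over a Banach manifold with boundary $\{L=0\}$. The only zero on the boundary is the constant solution, and it is regular. Consequently \emph{$\CM$ is not compact}, since otherwise a small perturbation of the section would give a compact one-manifold with one boundary point.

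Because $K>0$, we have $\p_s\eta<0$ whenever $|\eta|\geq T+1$. As $\eta$ vanishes at both ends, $|\eta|\leq T+1$ on $\CM$. Outside a compact subset of $W$ the map $u$ is holomorphic, so its image stays in a fixed compact set. By \eqref{eq:energy}, no sphere can bubble off. Thus all derivatives of the solutions are uniformly bounded.

\emph{Step 4: there is no breaking at $\CA_0$.} We claim that $L$ is unbounded on $\CM$. Suppose not. By the Morse--Bott property, a sequence in $\CM$ converges up to a subsequence unless it leaves a small neighborhood of $S\times\{0\}$ at times tending to $\pm\infty$. Shifting by these times, we obtain a solution $w$ of \eqref{eq:floer} with $f_L\equiv0$ and energy $0<E\leq\|H\|$. One end of $w$ converges to $S\times\{0\}$. Along a sequence of times, the other end converges to a critical point $(z,\eta)$ of $\CA_0$. Cap $z$ by $u$. Then $|\CA_0(z,\eta)|=E$.

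The forms $\omega'$ and $d\beta_j$ annihilate $X_K$. Hence they take the same values on $(\p_su,\p_tu)$ as on $(\p_su,J\p_su)$. By Stokes' formula, the integrals of these forms over the capping are $a$ and $\tau_j$, respectively. Therefore
$$
|a|\leq C_0E,\qquad|\tau|\leq C_0E .
$$
Now \eqref{eq:action} gives $|\int_0^\eta c|\leq(1+C_0)E+1<B$, and so $|\eta|<T$. It follows that $e=0$ and $|\eta|=|\tau|$, whence $|\int_0^\eta c|\leq C_0\delta E$. Applying \eqref{eq:action} again, we get
$$
0<(1-C_0\delta)E\leq|a|\leq(1+C_0\delta)E<\hbar .
$$
The number $|a|$ is the area of a disc with boundary in a leaf of $M$. Thus $\ai(M)<\hbar$, which means that $\hbar=\hbar_0$. Then $|\tau|<\ell$, so $\tau=0$, and $u$ is a sphere of area $\pm E$. It cannot cross $U_R\setminus U_{R/2}$, where it is holomorphic. Hence it lies in $U_R$, and $E\in\omega(\pi_2(M))$. This contradicts $0<E<\hbar_0$.

\emph{Step 5: the chord.} Take $(L_i,w_i)\in\CM$ with $L_i\to\infty$. By \eqref{eq:energy}, there are $s_i\in[-L_i,L_i]$ with $\|\p_sw_i(s_i)\|\to0$. A subsequence of $w_i(s_i)$ converges to a critical point of $\CA_H$, which has a capping with $|\CA_H|\leq\|H\|+1$. By \eqref{eq:nochord} and \eqref{eq:cases}, we have $|\eta|\leq T$ and $\delta'<|p|=c(\eta)<\delta$. So $c_0(|\eta|)>0$, and $|\tau|=|\eta|\in G$.

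Finally, \eqref{eq:action} yields $|a|\leq2\|H\|+B+2$. The projected geodesic is closed up by a trajectory of $H$ and two radial segments. Hence it is $C$-bounded, with $C$ independent of $\delta$ and $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\|H\|<\hbar$ and $\varphi_H$ has no leafwise intersections.

(i) Taking $G=(N,\infty)$, we find $C$-bounded geodesics of arbitrarily large length. So $M$ is not area-proper.

(ii) Take $\delta=1/N$ and $G=\bigcup_{j\geq N}(T_j,T_j+1)$, and let $N\to\infty$. We obtain chords $(x_N,\pm(T_{j(N)}+s_N))$ with $s_N\in(0,1)$, $j(N)\to\infty$ and $p(x_N)\to0$. Since $\phi^{\pm T_j}\to\id$, a limit point $(x,s)$ of $(x_N,s_N)$ satisfies $x\in M$ and $\varphi_H(\phi^{\pm s}x)=x$. This is a contradiction.

(iii) Letting $\delta\to0$, we find points $x,y\in M$ on a common leaf with $\varphi_H(y)$ arbitrarily close to $x$. Hence a $C^\infty$-small change of $H$ creates a leafwise intersection. At that point the graph of $\varphi_H$ meets the Lagrangian immersion $(x,\tau)\mapsto(\phi^\tau x,x)$ of $M\times\R^k$. Any such intersection can be made transverse by a small change of $D\varphi_H$. Thus the Hamiltonians having a transverse intersection are dense in $\{\|H\|<\hbar\}$, and they form an open set.
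\end{proof}

\section{Proof of Theorem \ref{thm:torus}}

\subsection{A half-plug}
The following is a version of one half of the plug with circular core used in \cite{GG}. Let $V$ be a symplectic manifold. Let $I$ be a function on an open set $V'\subset V$ that generates a free circle action, with $|I|\leq1$. Let $b\colon S^1\times V\to[0,1]$ be invariant under this action and compactly supported in $S^1\times V'$. On $S^1\times\R\times V$, with coordinates $(t,p,v)$ and form $dp\wedge dt+\omega_V$, set
$$
F=(1-b)\,p+b\,(p^3+I),\qquad M_b=\{F=0\}.
$$
The function $F$ is strictly increasing in $p$. So $M_b$ is the graph of a continuous function $p(t,v)$, which satisfies $|p|\leq|I|^{1/3}$ over $\supp b$ and vanishes elsewhere. On $M_b$ the derivative $F_p$ vanishes only on
$$
\CO=\{b=1,\ p=I=0\},
$$
where $dF=dI\neq0$. Thus $M_b$ is smooth, and the family $M_{sb}$, $0\leq s\leq1$, is an isotopy to $\{p=0\}$.

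The characteristic field $X=X_F$ satisfies
\begin{equation}\label{eq:plug}
\dot t=F_p=1-b+3bp^2,\qquad \dot v=bX_I+(p^3+I-p)X_{b(t,\cdot)} .
\end{equation}
It has the following properties.
\begin{enumerate}
\item[(P1)] The function $I$ is a first integral. The set $\CO$ is invariant, $X=X_I$ on $\CO$, and $\dot t>0$ outside $\CO$.
\item[(P2)] On $\{I=0\}$ we have $p=0$, $\dot t=1-b$ and $\dot v=bX_I$. In particular, no characteristic in $\{I=0\}$ crosses the set $\{b=1\}$.
\item[(P3)] If one-forms $\mu$ and $\beta$ satisfy $\mu(X)\geq\dot t/2$ everywhere and $\beta(X)>0$ on $\CO$, then $(\mu+\eps\beta)(X)>0$ for all small $\eps>0$.
\end{enumerate}
The last property follows from (P1) by compactness.

\subsection{The hypersurface}
Let $m=n-2\geq2$ and $V=\T^{2m}$. Fix a Morse function $h$ on $V$. Choose disjoint Darboux charts $\{(q,\xi)\in T^*\R^m\mid |q|,|\xi|<6d\}$ centered at its critical points, with $d$ small. For small $s>0$, the fixed points of $\varphi_h^s$ are these centers, and they are nondegenerate.

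The symplectic matrices $A$ without eigenvalue one form two connected components, distinguished by the sign of $\det(\id-A)$; see \cite{SZ}. Each component contains a map
$$
\hat L(q,\xi)=(Lq,L^{-1}\xi),\qquad L=\operatorname{diag}(\pm2,-2,\dots,-2).
$$
In each chart, choose $L$ so that $\hat L$ lies in the component of $D\varphi_h^s(0)$ for small $s>0$.

Let $S^1$ act on $\R^m$ by rotating the first two coordinates about the axis $\{q_1=d,\ q_2=0\}$, and lift the action to $T^*\R^m$. Its moment map $I$ vanishes on $\{\xi=0\}$, and the action preserves $|\xi|$. Set
$$
\Gamma=\{v\in T^*\R^m\mid \hat L v\in S^1\cdot v\}.
$$
For $(q,\xi)\in\Gamma$ we have $|\xi|/2=|\xi|$ and $2|q|\leq|q|+2d$. Hence $\Gamma$ is a compact subset of the disc $D=\{|q|\leq2d,\ \xi=0\}$, and it contains the origin. It misses the axis: a point of $\Gamma$ on the axis would be fixed by $L$, and the origin is not on the axis. From now on $\Gamma$ and $D$ denote the unions of these sets over all the charts.

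Choose an invariant function $b_2\colon V\to[0,1]$, supported in the charts away from the axes and equal to one on an invariant neighborhood $V_1$ of $\Gamma$. Choose $b_1\colon S^1\to[0,1]$ equal to one only at $t=1/4$. Put $b=b_1(t)b_2(v)$. Since $d$ is small, $M_b\subset\{|p|<1/4\}$, so we may regard $p$ as a coordinate on $S^1$.

Fix an irrational number $a$. Let $W=\T^2_{t,p}\times V\times\T^2_{x,y}$ with
$$
\omega=dp\wedge dt+\omega_V+dy\wedge(dx-a\,dt),
$$
and let $M=M_b\times\T^2$. This use of an irrational form follows Zehnder's example, \cite{Ze}. For a Hamiltonian depending only on $(t,p,v)$, the equations of motion are the usual ones in these variables, together with
\begin{equation}\label{eq:kron}
\dot x=a\dot t,\qquad\dot y=0 .
\end{equation}
Since $a$ is irrational, the total increment of $t$ along any loop made of such trajectories is zero. By (P1), the closed characteristics of $M$ are therefore circle orbits in $\CO$. They lie in $\{I=0\}$, so they bound zero area. Thus $\ai(M)=\infty$.

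Let $\beta$ be a one-form on $V$ that equals the angular form of the rotation near $\supp b_2$. It is closed wherever $\dot v\neq0$, so $i_Xd\beta=0$. By (P3), the form $dt+\eps\beta$ makes $M$ stable.

\subsection{The maps}
\begin{Lemma}\label{lem:g}
There are Hamiltonian diffeomorphisms $g$ of $V$, of arbitrarily small Hofer norm, that equal $\hat L$ near $D$ and fix only the centers of the charts.
\end{Lemma}

\begin{proof}
Apply Lemma \ref{lem:local} to $\varphi_h^s$, with $\CR$ the diagonal. We get a Hofer-small map $g_1$ with the same fixed points, equal to $\hat L$ on small balls around them. For a large constant $N$, cut off the flow of $q\cdot\xi$ to obtain a symplectomorphism $\Psi$, supported in the charts and equal to $(Nq,\xi/N)$ near $\{|q|\leq5d/N,\ \xi=0\}$. This linear map commutes with $\hat L$. So we can take $g=\Psi g_1\Psi^{-1}$.
\end{proof}

Fix such a map $g$. Choose $\chi_2\colon V\to[0,1]$ equal to one on an open neighborhood $V_2$ of $g(\Gamma)$. We take its support so small that $g^{-1}(\supp\chi_2)$ lies in $V_1$ and in the region where $g=\hat L$. Choose a $C^0$-small function $\chi_1(p)$ with $\chi_1(0)=0$ and $\chi_1'(0)=1$.

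On the compact set $\supp\chi_2\setminus V_2$ we have $v\notin S^1\cdot g^{-1}(v)$. Hence, for $\chi_1$ small enough,
\begin{equation}\label{eq:margin}
\varphi_{\chi_2}^{s}(v)\notin S^1\cdot g^{-1}(v)\quad\text{for } v\in\supp\chi_2\setminus V_2,\ |s|\leq\max|\chi_1| .
\end{equation}
Let $\varphi$ be the composition of three maps: first $g$, then the time-one map of $(\eps/2\pi)\cos2\pi t$, and then that of $\chi_1(p)\chi_2(v)$. All three are generated by Hamiltonians on $W$ depending only on $(t,p,v)$, and the Hofer norm of $\varphi$ can be made arbitrarily small. The lift of $\varphi$ to the cover where $t\in\R$ sends $z=(t,p,v)$ to $z'=(t',p',v')$, with
$$
p'=p+\eps\sin2\pi t,\qquad t'=t+\chi_1'(p')\chi_2(gv),\qquad v'=\varphi_{\chi_2}^{\chi_1(p')}(gv).
$$
By \eqref{eq:kron}, a leafwise intersection on $M$ would give such points $z$ and $z'$ on a single characteristic of the lift of $M_b$. We show that this is impossible.

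Suppose first that $gv\notin\supp\chi_2$. Then $t'=t$ and $v'=gv$. The fixed points of $g$ lie in $V_2$, so $z'\neq z$. By (P1), both points lie in $\CO$. Thus $p=p'=0$ and $t\in1/4+\Z$, which contradicts the formula for $p'$.

Now suppose that $gv\in\supp\chi_2$. Then $v\in V_1$, and \eqref{eq:plug} gives $v'\in S^1\cdot v$. By \eqref{eq:margin}, we have $gv\in V_2$. So $v'=gv=\hat Lv$, and $v\in\Gamma$. It follows that $I=0$ along the characteristic, so that $p'=0$ and $t'=t+1$. But $b=b_1(t)$ along this characteristic, and by (P2) it cannot cross $t\in1/4+\Z$. This contradiction proves Theorem \ref{thm:torus}. \qed

\section{Proof of Theorem \ref{thm:contact}}

In the exact case we cannot use \eqref{eq:kron} to ignore characteristics that return to the plug. Instead, we construct a map that reverses the sign of $I$ near the core of the plug.

\subsection{The ambient manifold}
We start with a simply connected exact manifold $(W,d\lambda)$ with trivial tangent bundle, and a closed connected hypersurface $M_0\subset W$. We require $\lambda|_{M_0}$ to be a contact form whose Reeb flow is a free action of $S^1$. Put $V=M_0/S^1$.

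In case (b), $M_0$ is the round sphere in $\R^{2n}$.

In case (a), let $V$ be a smooth very ample divisor in an abelian variety of complex dimension $n$. The complement of a tubular neighborhood of $V$ is a Liouville domain whose boundary $M_0$ is a prequantization circle bundle over $V$; see, e.g., \cite{Bi}. We scale $\lambda$ so that the fibers have period one. The domain has trivial tangent bundle. Since its interior is Stein and $n\geq3$, its fundamental group is generated by loops in $M_0$. Attach Weinstein two-handles, \cite{We}, along isotropic loops that generate this group, choosing the framings so that the trivialization extends. Let $W$ be the completion. By the Lefschetz hyperplane theorem, $H^1(V;\Z)\neq0$. Fix a closed one-form $\beta$ on $V$ representing a primitive integral class.

Since $M_0$ has odd dimension, its Euler characteristic is zero. Adding canceling pairs of critical points, we find a self-indexing Morse function $h$ on $M_0$ with an even number of critical points of each index. Group them into $l$ pairs of equal index.

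Choose disjoint embedded loops $\bar P_1,\dots,\bar P_l$ in $V$. In case (a), we require each to have $\beta$-period one. By adding small spirals we make their holonomy trivial, so that they lift to loops $P_i\subset M_0$ tangent to $\ker\lambda$. Set $Z_i=S^1\cdot P_i$, $P=\bigcup P_i$ and $Z=\bigcup Z_i$.

By the isotropic neighborhood theorem, each torus $Z_i$ has a neighborhood in $W$ with coordinates $t,\theta\in S^1$, $p,I\in\R$ and $w\in\R^{2n-4}$ such that
$$
\lambda=(1+p)\,dt+I\,d\theta+\lambda_w .
$$
Here $\lambda_w$ is the radial primitive, and $1+p$ is the symplectization coordinate of $M_0=\{p=0\}$. We have $Z_i=\{p=I=w=0\}$ and $P_i=Z_i\cap\{t=0\}$. Since $n\geq3$, we can twist the $w$-coordinates so that the coordinate frame along $P_i$ has zero Maslov index. We may then assume that it agrees with the trivialization of $TW$.

In case (a), after adding an exact form, $\beta=d\theta$ near the loops $\bar P_i$. In case (b), let $\beta$ be any one-form on $V$ with this property. We pull $\beta$ back to a collar of $M_0$.

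\subsection{Flips}
\begin{Proposition}\label{prop:flip}
There are Hamiltonian diffeomorphisms $\varphi$ of $W$, of arbitrarily small Hofer norm, with the following properties:
\begin{enumerate}
\item[(i)] near each $P_i$, the map $\varphi$ is the flip
$$
\Phi(t,p,\theta,I,w)=(t,\ p\pm\pi t,\ -\theta,\ -I,\ -w);
$$
\item[(ii)] all leafwise intersections of $\varphi$ on $M_0$ lie in $P$;
\item[(iii)] $\varphi(Z)\cap Z=P$.
\end{enumerate}
\end{Proposition}

\begin{proof}
\emph{Step 1: near the critical points.} Compose $h$ with a diffeomorphism of $M_0$ so that its $i$th pair of critical points lies on $P_i$, at $\theta_0=0$ and $\theta_0=1/2$. By the Morse lemma, we can arrange that near both points
$$
h=\text{const}+\tfrac12\Big(\sigma_0t^2+\sum_{j=1}^{n-1}\sigma_j|v_j|^2\Big),
$$
with the same constant and the same signs $\sigma_j=\pm1$. Here $v_1=(\theta-\theta_0,I)$, and $v_2,\dots,v_{n-1}$ are the planar components of $w$. Every Morse index occurs among these forms. Extend $h$ to a compactly supported function on $W$, given by the same formula near the critical points.

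For small $s>0$, the leafwise intersections of $\varphi_h^s$ are exactly these critical points. Indeed, since the circle action is free, such a point satisfies $\varphi_h^s(x)=\phi^{s\tau}(x)$ with $\tau$ bounded. After division by $s$, this equation converges in $C^1$ to $X_h(x)=\tau X_p(x)$ on $M_0\times\R$. The solutions of the limit equation are the critical points, and they are nondegenerate.

The leaf relation $\CR=\{(x,y)\mid x\in M_0,\ y\in S^1\cdot x\}$ is a closed submanifold of dimension $2n$. The linearized flow at a critical point is the shear $p\mapsto p-\sigma_0st$ times rotations through the angles $\pm s$. Its graph is transverse to $\CR$ for $0<s\leq\pi$, and at $s=\pi$ it equals $\Phi$. Apply Lemma \ref{lem:local}, in the same way at both points of each pair. We obtain a Hofer-small map $\varphi$ that equals $\Phi$ near the critical points and has no other leafwise intersections.

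All later isotopies will be supported away from the critical points. So the isotopy from $\id$ to $\varphi$ always fixes the two points of a pair and is given by the same formulas near them. This has two consequences for an arc $\gamma\subset P_i$ joining these points.
\begin{enumerate}
\item[(A)] $\int_{\varphi(\gamma)}\lambda=0$. Indeed, $\int_\gamma\lambda=0$, and a primitive of $\varphi^*\lambda-\lambda$ takes equal values at the two ends.
\item[(M)] The loop $D\varphi|_\gamma$ is contractible in $\Sp(2n)$. Indeed, the isotopy lifts $D\varphi$ to the universal cover of $\Sp(2n)$, and the lift takes equal values at the two ends.
\end{enumerate}

The critical points cut $P$ into $2l$ closed arcs, and we extend the equality $\varphi=\Phi$ over them one at a time. Let $Q$ be the union of the critical points and the arcs already treated, and let $\gamma$ be the next arc. Choose a compact subarc $\gamma'$ in the interior of $\gamma$ such that $\varphi=\Phi$ near the closure of $\gamma\setminus\gamma'$. Note that sufficiently small perturbations of $\varphi$ supported away from $Q$ create no leafwise intersections, by compactness.

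\emph{Step 2: free sets.} For $\Sigma\subset W$, let $S^1\Sigma$ be the union of the leaves through $\Sigma\cap M_0$. Call $\Sigma$ \emph{free} if $\varphi(S^1\Sigma)\cap\Sigma=\emptyset$. A compact free set has a free neighborhood. If $\psi$ is supported in a free set $O$, then $\psi\varphi$ and $\varphi$ have the same leafwise intersections. Indeed, the two maps differ only on $\varphi^{-1}(O)$. They both send this set into $O$, and it is disjoint from $S^1O$.

We perturb $\varphi$ so that $\Sigma_0=\varphi(\gamma')\cup\Phi(\gamma')$ becomes free. The arc $\Phi(\gamma')$ lies in the opposite half of $P_i$, so it misses $S^1\gamma'$. By general position, we can arrange that $\varphi(\gamma')$ also misses $S^1\gamma'$, perturbing only where $\varphi\neq\Phi$. Then the set $Y=S^1\Sigma_0$, of dimension at most two, misses $\gamma'$. Hence $\varphi(Y)$ misses $\varphi(\gamma')$.

Next, the compact set $Y\cap\varphi^{-1}(\Phi(\gamma'))$ misses $\gamma\cup Q$, since $\varphi=\Phi$ on $(\gamma\setminus\gamma')\cup Q$. So a perturbation of $\varphi$ away from $\gamma\cup Q$ makes $\varphi(Y)$ miss $\Phi(\gamma')$, without changing $\Sigma_0$ or $Y$. Now $\Sigma_0$ is free.

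\emph{Step 3: moving the arc.} Since $W$ is simply connected, there is a homotopy $e_s\colon\gamma\to W$ from $\varphi|_\gamma$ to $\Phi|_\gamma$ that is stationary near the closure of $\gamma\setminus\gamma'$. Let $\Sigma=\bigcup_se_s(\gamma')$ be its track. The fixed boundary of the track is $\Sigma_0$, which is free and misses $\varphi(Q)$. Moreover,
$$
\dim\Sigma+\dim\varphi(S^1\Sigma)\leq5<2n .
$$
So, for a generic homotopy, each $e_s$ is an embedding, $\Sigma$ misses $\varphi(Q)$, and $\Sigma$ is free. (Pairs of nearby parameters cause no trouble here, because $\Sigma$ avoids the leafwise intersections, which lie in $\varphi(Q)$.) The last two conditions are $C^0$-open. By (A), the integral $\int e_s^*\lambda$ vanishes for $s=0,1$. Adding a family of thin spirals in a symplectic normal direction, we make it vanish for all $s$.

We claim that every neighborhood $O'$ of $\Sigma$ supports a Hamiltonian isotopy whose end $\psi$ satisfies $\psi\varphi=\Phi$ near $\gamma$.

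First, the velocity $\p_se_s$ prescribes the differential of a Hamiltonian along $e_s(\gamma)$. Because $\int e_s^*\lambda$ is constant, this Hamiltonian can be chosen to vanish near both stationary end pieces of the arc. Cutting it off in $O'$, we achieve $\psi\varphi=\Phi$ on $\gamma$ and near these pieces.

The germ $\Phi^{-1}\psi\varphi$ now fixes $\gamma$ pointwise. Its derivative along $\gamma$ is a loop in the stabilizer of $\p_\theta$ in $\Sp(2n)$. This stabilizer retracts onto $\Sp(2n-2)$, so its fundamental group injects into that of $\Sp(2n)$. Since $D\Phi$ is constant, (M) applied to $\psi\varphi$ shows that the loop is contractible in the stabilizer. A contraction relative to the end pieces is realized by Hamiltonians that are quadratic in $(t,p,I,w)$, with coefficients depending on $\theta$. The remaining germ has identity derivative along $\gamma$, and scaling its generating function deforms it to the identity. These Hamiltonians vanish near the end pieces and can be cut off near $\Phi(\gamma')$. This proves the claim.

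\emph{Step 4: reducing the energy.} We use a commutator, as in \cite{EP}; compare also the $h$-principle for curves in \cite{BHS}. Let $O$ be a free neighborhood of $\Sigma$ whose closure misses $\varphi(Q)$. By general position, there is a $C^\infty$-small Hamiltonian diffeomorphism $\zeta$, supported in $O$, with $\zeta(\Sigma)\cap\varphi(\gamma)=\emptyset$. Choose $O'\subset O$ so small that $\zeta(\overline{O'})\cap\varphi(\gamma)=\emptyset$, and take $\psi$ from Step 3. Then
$$
\psi'=\psi\,(\zeta\psi^{-1}\zeta^{-1})=(\psi\zeta\psi^{-1})\,\zeta^{-1}
$$
agrees with $\psi$ near $\varphi(\gamma)$. It is generated by a Hamiltonian supported in $O$, whose norm is at most twice that of the Hamiltonian of $\zeta$. Replacing $\varphi$ by $\psi'\varphi$ completes the induction, and proves (i) and (ii).

Finally, by the formula for $\Phi$, a point of $Z$ near $P$ is mapped into $Z$ only if it lies on $P$. Since $2\dim Z<2n$, a small perturbation away from $P$ gives (iii).
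\end{proof}

\subsection{Inserting the plugs}
Fix $\varphi$ as in Proposition \ref{prop:flip}. Near each $Z_i$, replace $M_0$ by the half-plug $M_b$ with
$$
b=b_1(t)\big(1-\chi(I/\delta,\,w/\sqrt\delta)^4\big).
$$
Here $b_1\colon S^1\to[0,1]$ equals one at $t=\pm1/4$. The function $\chi$ takes values in $[0,1]$, vanishes near the origin, and equals one outside the unit ball. Denote the resulting hypersurface by $M^\delta$. It is isotopic to $M_0$, and $|p|\leq\delta^{1/3}$ on it.

\begin{Lemma}\label{lem:estimate}
In the plugs, $\lambda(X)=(1+O(\delta^{1/6}))\,\dot t$ uniformly.
\end{Lemma}

\begin{proof}
The Liouville field is $Y=(1+p)\p_p+I\p_I+\frac12w\p_w$, and
$$
\lambda(X)=dF(Y)=(1+p)F_p+bI+(p^3+I-p)\,Yb .
$$
On $\{F=0\}$ we have $|bI|=(1-b)|p|+b|p|^3\leq|p|F_p$. By the choice of $b$, we have $|Yb|\leq C(1-b)^{3/4}$ with $C$ independent of $\delta$.

Where $b\leq1/2$, the last term is $O(\delta^{1/3})$ and $F_p\geq1/2$. Where $b\geq1/2$, we have $|p^3+I-p|=|p|/b\leq2|p|$, and also $p^2\leq F_p$ and $1-b\leq F_p$. There the last term is at most $2C|p|^{1/2}F_p$ in absolute value.
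\end{proof}

A closed characteristic of $M^\delta$ is either a fiber of $M_0$ or lies in a plug. In the second case its action is $(1+O(\delta^{1/6}))N$, where the integer $N\geq0$ is the increment of $t$. Hence $\ai(M^\delta)\geq1-O(\delta^{1/6})$.

The form $\beta$ is closed in the plugs and basic outside them, so $i_Xd\beta=0$. By Lemma \ref{lem:estimate} and (P3), a form $\lambda+\eps'\beta$ with small $\eps'>0$ makes $M^\delta$ stable. In case (a) the form $\beta$ is closed everywhere, so $M^\delta$ has contact type.

Let $\psi$ be the time-one map of a $C^0$-small function of $p$, supported in a collar of $M_0$ and equal to $p/2$ near $p=0$. Near $M_0$, it is the rotation through half of the Reeb period. We claim that, for small $\delta$, the Hofer-small map $\psi\varphi$ has no leafwise intersections on $M^\delta$.

Suppose that $z_\delta$ is such a point for a sequence $\delta\to0$. The leaf through $z_\delta$ cannot be a fiber of $M_0$ outside the plugs. Otherwise $z_\delta$ would be a leafwise intersection of $\varphi$ on $M_0$ that is not in $P$. So the leaf lies in a plug, and the plugs shrink to $Z$. Any limit point $z$ of $z_\delta$ therefore satisfies $z\in Z$ and $\varphi(z)\in Z$. By (iii), $z\in P$.

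By (i), for small $\delta$ the leaf contains two points
$$
(t,\ p,\ \theta,\ I,\ w)\quad\text{and}\quad(t+\tfrac12,\ p\pm\pi t,\ -\theta,\ -I,\ -w),
$$
with $t$ close to zero. By (P1), $I=0$. By (P2), $w$ is then constant along the leaf, so $w=0$. Thus $b=b_1(t)$ along the leaf, and by (P2) again the leaf stays in $\{|t|<1/4\}$. It cannot contain the second point. This contradiction proves Theorem \ref{thm:contact}. \qed

\begin{Remark}
Lemma \ref{lem:estimate} also holds with $b$ replaced by $sb$, $0\leq s<1$, and then $\lambda(X)>0$ everywhere. So the hypersurfaces of Theorem \ref{thm:contact} are $C^\infty$-limits of hypersurfaces of restricted contact type with $\ai>1-\eps$. On each of those, the same map has a leafwise intersection by \cite{Gu}, once $\eps<1/2$.
\end{Remark}

\begin{thebibliography}{BHS}

\bibitem[AF]{AF} P. Albers, U. Frauenfelder, Leaf-wise intersections and Rabinowitz Floer homology, \emph{J. Topol. Anal.} \textbf{2} (2010), 77--98.

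\bibitem[AM]{AM} P. Albers, A. Momin, Cup-length estimates for leaf-wise intersections, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{149} (2010), 539--551.

\bibitem[Ba]{Ba} A. Banyaga, On fixed points of symplectic maps, \emph{Invent. Math.} \textbf{56} (1980), 215--229.

\bibitem[Bi]{Bi} P. Biran, Lagrangian barriers and symplectic embeddings, \emph{Geom. Funct. Anal.} \textbf{11} (2001), 407--464.

\bibitem[Bo]{Bo} P. Bolle, A contact condition for $p$-codimensional submanifolds of a symplectic manifold ($2\leq p\leq n$), \emph{Math. Z.} \textbf{227} (1998), 211--230.

\bibitem[BHS]{BHS} L. Buhovsky, V. Humili\`ere, S. Seyfaddini, A $C^0$ counterexample to the Arnold conjecture, \emph{Invent. Math.} \textbf{213} (2018), 759--809.

\bibitem[CFP]{CFP} K. Cieliebak, U. Frauenfelder, G. Paternain, Symplectic topology of Ma\~n\'e's critical values, \emph{Geom. Topol.} \textbf{14} (2010), 1765--1870.

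\bibitem[Dr]{Dr} D. Dragnev, Symplectic rigidity, symplectic fixed points, and global perturbations of Hamiltonian systems, \emph{Comm. Pure Appl. Math.} \textbf{61} (2008), 346--370.

\bibitem[EH]{EH} I. Ekeland, H. Hofer, Two symplectic fixed-point theorems with applications to Hamiltonian dynamics, \emph{J. Math. Pures Appl.} \textbf{68} (1989), 467--489.

\bibitem[EP]{EP} Y. Eliashberg, L. Polterovich, Bi-invariant metrics on the group of Hamiltonian diffeomorphisms, \emph{Internat. J. Math.} \textbf{4} (1993), 727--738.

\bibitem[Gi]{Gi} V.L. Ginzburg, Coisotropic intersections, \emph{Duke Math. J.} \textbf{140} (2007), 111--163.

\bibitem[GG]{GG} V.L. Ginzburg, B.Z. G\"urel, Fragility and persistence of leafwise intersections, \emph{Math. Z.} \textbf{280} (2015), 989--1004.

\bibitem[GZ]{GZ} F. Gironella, S. Zhang, On leafwise intersections of regular coisotropic submanifolds, preprint, arXiv:2612.33412.

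\bibitem[G\"u]{Gu} B.Z. G\"urel, Leafwise coisotropic intersections, \emph{Int. Math. Res. Not.} (2010), 914--931.

\bibitem[Ho]{Ho} H. Hofer, On the topological properties of symplectic maps, \emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{115} (1990), 25--38.

\bibitem[Ka1]{Ka1} J. Kang, Existence of leafwise intersection points in the unrestricted case, \emph{Israel J. Math.} \textbf{190} (2012), 111--134.

\bibitem[Ka2]{Ka2} J. Kang, Generalized Rabinowitz Floer homology and coisotropic intersections, \emph{Int. Math. Res. Not.} (2013), 2271--2322.

\bibitem[Mo]{Mo} J. Moser, A fixed point theorem in symplectic geometry, \emph{Acta Math.} \textbf{141} (1978), 17--34.

\bibitem[SZ]{SZ} D. Salamon, E. Zehnder, Morse theory for periodic solutions of Hamiltonian systems and the Maslov index, \emph{Comm. Pure Appl. Math.} \textbf{45} (1992), 1303--1360.

\bibitem[Si]{Si} J.-C. Sikorav, Some properties of holomorphic curves in almost complex manifolds, in \emph{Holomorphic Curves in Symplectic Geometry}, Birkh\"auser, 1994, 165--189.

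\bibitem[Us]{Us} M. Usher, Boundary depth in Floer theory and its applications to Hamiltonian dynamics and coisotropic submanifolds, \emph{Israel J. Math.} \textbf{184} (2011), 1--57.

\bibitem[We]{We} A. Weinstein, Contact surgery and symplectic handlebodies, \emph{Hokkaido Math. J.} \textbf{20} (1991), 241--251.

\bibitem[Ze]{Ze} E. Zehnder, Remarks on periodic solutions on hypersurfaces, in \emph{Periodic Solutions of Hamiltonian Systems and Related Topics}, Reidel, 1987, 267--279.

\bibitem[Zi1]{Zi1} F. Ziltener, Coisotropic submanifolds, leaf-wise fixed points, and presymplectic embeddings, \emph{J. Symplectic Geom.} \textbf{8} (2010), 95--118.

\bibitem[Zi2]{Zi2} F. Ziltener, Leafwise fixed points for $C^0$-small Hamiltonian flows, \emph{Int. Math. Res. Not.} (2019), 2411--2452.

\end{thebibliography}

\end{document}
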